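\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{\operatorname{d}_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Identity Testing with Communication Constraints and Shared Randomness: A Second-Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
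Each of $n$ players holds one sample from an unknown $k$-ary distribution and sends $\ell$ bits to a referee, who must decide whether the distribution equals a known reference or is $\eps$-far from it. Acharya, Canonne, and Tyagi proved that, with shared randomness and $2^\ell\le k$, it suffices to have $O(k/(2^{\ell/2}\eps^2))$ players. We give a short, self-contained proof of this theorem. Earlier proofs show that a random hash keeps two distributions apart, and then invoke an optimal centralized tester. We instead fix the samples and observe that the hash adds a sum of uncorrelated errors to a single inner product. Chebyshev's inequality then gives the theorem for every reference distribution, with explicit constants and $O(\log k)$ shared random bits.
\end{abstract}

\section{Introduction}

When data is collected by many small devices, a statistical test may have to run on a few bits from each observation. A basic example is identity testing, where one checks whether samples come from a given distribution on $k$ symbols or from one at total variation distance more than $\eps$. With full access to the samples, this takes $\Theta(\sqrt k/\eps^2)$ of them in the worst case~\cite{Pan08,VV17}. Acharya, Canonne, and Tyagi~\cite{ACT1,ACT2} determined the cost of compressing each sample to $\ell\le\log k$ bits. The number of samples grows by a factor $k/2^\ell$ if the devices randomize independently, but only by $\sqrt{k/2^\ell}$ if they share a random seed.

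The upper bound with shared randomness is the main theorem of~\cite{ACT2}. Its protocol is easy to describe, since the devices essentially report a common random hash of their samples. Its analysis is much longer. It combines a reduction to uniformity testing, an anticoncentration theorem for random partitions, an optimal centralized tester, and an amplification step. This suggests the following question.

\begin{center}
\emph{Does the optimal public-coin bound follow directly\\ from the mean and variance of one statistic?}
\end{center}

We show that it does, and that the variance takes only a few lines to bound.

\subsection{Main results}

We prove the public-coin theorem of~\cite{ACT2} (Theorem~VI.1 there), together with the randomness-efficient version from the appendix of that paper.

\begin{theorem}\label{thm:main}
Let $k,\ell\ge1$, let $\eps\in(0,1]$, and let $\q$ be any distribution on $[k]$. There is an $\ell$-bit public-coin protocol that tests identity to $\q$ at distance $\eps$, errs with probability less than $1/12$, and uses
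\[
 n\le \frac{4000\,k}{(2^{\ell/2}\wedge\sqrt k)\,\eps^2}
\]
players and $O(\log k)$ shared random bits.
\end{theorem}

The high-probability version in~\cite{ACT2} follows by a majority vote.

\begin{corollary}\label{cor:delta}
For every $\delta\in(0,1/2]$, error probability less than $\delta$ is attained with $O\big(\frac{k\log(1/\delta)}{(2^{\ell/2}\wedge\sqrt k)\eps^2}\big)$ players.
\end{corollary}

The proof quotes no result on testing or hashing. In particular, for $2^\ell\ge k$ it also proves the centralized bound $O(\sqrt k/\eps^2)$. We have not optimized the constant. The matching lower bound of~\cite{ACT1} and the distributed simulation results of~\cite{ACT2} are separate statements, which we do not revisit.

\subsection{Proof techniques}

Suppose for now that $\q$ is uniform. Take two independent groups of $m$ samples from the unknown $\p$, and let $a$ and $b$ be their empirical distributions minus $\q$. Then $\ip ab$ is an unbiased estimate of $D=\norm{\p-\q}_2^2$, which is either zero or at least of order $\eps^2/k$. If the players hash their samples to $L=2^\ell$ values, the referee can form the same inner product from the hashed samples.

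We analyze this statistic by \emph{fixing the samples first}. After rescaling, the hashed inner product equals $\ip ab$ plus one error term for each pair of distinct symbols, which records whether the pair collides. Because the entries of $a$ sum to zero, these terms can be centered at no cost, and they are uncorrelated. Their variances therefore add, to at most $4\norm a_2^2\norm b_2^2/L$. Since $\E\norm a_2^2\le D+1/m$, the error due to hashing has standard deviation at most
\[
 \frac{2D}{\sqrt L}+\frac{2}{m\sqrt L}.
\]
The first term is handled by averaging over a constant number of hashes. The second is of order $\eps^2/k$ when $m=k/(\sqrt L\eps^2)$, which is the claimed rate.

This argument never requires a particular hash to keep $\p$ and $\q$ apart, or to send $\q$ to a nearly uniform distribution. So it needs neither balanced partitions nor an exact reduction to uniformity. It uses only that $\norm\q_2^2\le1/k$, which we arrange for general $\q$ by splitting heavy symbols. Table~\ref{tab:compare} compares the two proofs.

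\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\begin{tabular}{|l|l|l|}
\hline
Step & Proof in~\cite{ACT2} & This paper\\\hline\hline
General reference & Goldreich's reduction (quoted) & Splitting symbols\\\hline
Hashing error & Fourth-moment case analysis, Paley--Zygmund & Variance of an uncorrelated sum\\\hline
Sampling error & Optimal $\ell_2$ tester (quoted) & Variance of a sample mean\\\hline
Error below $1/12$ & Amplifying a small advantage & Chebyshev's inequality for an average\\\hline
$O(\log k)$ shared bits & A second protocol and analysis & The same protocol and analysis\\\hline
\end{tabular}
\end{table}

\subsection{Related prior work}

Testing through a shared random hash is the idea of~\cite{ACT2}; the one-bit case also appears, for local privacy, in~\cite{ACFT19}. A second proof of the upper bound comes from the domain compression theorem of Acharya, Canonne, Han, Sun, and Tyagi~\cite{ACHST20}; see also the monograph~\cite{Can22}. That approach controls total variation distance after hashing, and it gives the optimal tradeoff between samples and shared bits, which ours does not. It too proves an anticoncentration bound, calls a separate tester, and amplifies. The recent quantum extension~\cite{CDSW26} likewise proves a compression theorem first and tests afterwards.

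The tools we use are known. Splitting symbols is due to Diakonikolas and Kane~\cite{DK16}. Lemma~\ref{lem:hash} is the bilinear form, for vectors that sum to zero, of the variance bound for the second-moment sketch of Thorup and Zhang~\cite{TZ12}. That sketch descends from those of Alon, Matias, and Szegedy~\cite{AMS99} and Charikar, Chen, and Farach-Colton~\cite{CCF04}. Counting collisions between two independent groups of samples appears in~\cite{BFRSW00,DGKR19}, and Lemma~\ref{lem:sample} is a two-group form of the usual variance bound for $\ell_2$ statistics~\cite{CDVV14}.

Closest in method is the work of Busa-Fekete and Syed~\cite{BS25}. They estimate collision probability under local privacy by applying the one-bit sketch of~\cite{AMS99} to sample counts and averaging over groups of users. Their result does not concern identity testing or the gain from longer messages. Our contribution is to show that a sketch of the \emph{centered} empirical distributions gives the whole of Theorem~\ref{thm:main}, with no compression theorem and no separate tester.

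\subsection{Organization}

Sections~\ref{sec:notation} and~\ref{sec:setup} fix the notation and the model. Section~\ref{sec:identity} contains the protocol and the entire proof.

\section{Notation and preliminaries}\label{sec:notation}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $s\wedge t=\min(s,t)$. We treat distributions as vectors, so that $\dtv(\p,\q)=\frac12\norm{\p-\q}_1$. For a finite set $\cX$, a map $h\colon\cX\to[L]$, and $v\in\R^\cX$, define $v^h\in\R^L$ by
\[
 v^h_r=\sum_{x:\,h(x)=r}v_x .
\]
This is linear in $v$. If $v$ is the empirical distribution of some samples, then $v^h$ is the empirical distribution of their images under $h$.

A random map $h\colon\cX\to[L]$ is a \emph{$4$-wise independent hash} if its values at any four or fewer distinct points are independent and uniform. A uniformly random map is one example. If $L$ is a power of two and $|\cX|,L\le2^t$, a standard construction uses only $4t$ random bits: embed $\cX$ in the field $\mathbb F_{2^t}$, evaluate a uniformly random polynomial of degree at most three, and keep $\log L$ bits of the value. Independence and uniformity follow from polynomial interpolation.

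\section{The setup: Communication and testing protocols}\label{sec:setup}

We use the model of~\cite{ACT2}. There are $n$ players, who hold independent samples $X_1,\dots,X_n$ from an unknown distribution $\p$ on $[k]$. The reference $\q$ and the parameter $\eps$ are known to everyone.

\begin{definition}[Public-coin protocol]
In an \emph{$\ell$-bit public-coin protocol}, the players and the referee see a random seed $U$ that is independent of the samples. Player $i$ sends a message $M_i\in\{0,1\}^\ell$ computed from $X_i$, $U$, and private randomness. The referee accepts or rejects on the basis of $U$ and $M_1,\dots,M_n$.
\end{definition}

\begin{definition}[Identity testing]
A protocol \emph{tests identity to $\q$ at distance $\eps$} with error probability less than $\delta$ if it accepts with probability more than $1-\delta$ when $\p=\q$, and rejects with probability more than $1-\delta$ whenever $\dtv(\p,\q)>\eps$.
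\end{definition}

\section{Public-coin identity testing}\label{sec:identity}

There is nothing to test when $k=1$, so assume $k\ge2$. Let $L$ be the largest power of two not exceeding $2^\ell\wedge k$, so that $2\le L\le k$. Set
\[
 \tau=\frac{\eps^2}{k},\qquad m=\Big\lceil\frac1{\tau\sqrt L}\Big\rceil,\qquad N=700 .
\]

\subsection{The protocol}

Split each symbol $i\in[k]$ into $c_i=1+\lfloor k\q_i\rfloor$ copies. The set $\cX$ of all copies has at most $2k$ elements. Replacing a sample by one of its copies, chosen uniformly, turns $\p$ and $\q$ into distributions $P$ and $Q$ on $\cX$, which give each copy of $i$ mass $\p_i/c_i$ and $\q_i/c_i$. Every entry of $Q$ is at most $1/k$, and hence
\begin{equation}\label{eq:flat}
 \norm Q_2^2\le 1/k .
\end{equation}
Let $\Delta=P-Q$ and $D=\norm\Delta_2^2$. We have $\norm\Delta_1=\norm{\p-\q}_1$, and $D\ge\norm\Delta_1^2/(2k)$ by the Cauchy--Schwarz inequality. Therefore
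\begin{equation}\label{eq:gap}
 D=0\ \text{ if }\p=\q,\qquad\qquad D>2\tau\ \text{ if }\dtv(\p,\q)>\eps .
\end{equation}
Algorithm~\ref{alg:test} estimates $D$ and compares the estimate with $\tau$.

\begin{algorithm}[ht]
\caption{Public-coin identity testing by a hashed inner product}\label{alg:test}
\begin{algorithmic}[1]
\Require $n=2mN$ players, divided into $N$ blocks, each made of two groups of $m$ players
\ForAll{blocks, independently}
 \State The public coins select a $4$-wise independent hash $h\colon\cX\to[L]$.
 \State Each player privately picks a uniform copy $x$ of their sample and sends $h(x)$.
 \State From the empirical distributions $f,g\in\R^L$ of the two groups' messages, the referee computes
 \[
  T=\frac{L}{L-1}\,\ip{f-Q^h}{g-Q^h}.
 \]
\EndFor
\State The referee accepts if the average $\overline T$ of the $N$ values of $T$ is at most $\tau$, and rejects otherwise.
\end{algorithmic}
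\end{algorithm}

\subsection{The two moments of the statistic}

Consider one block. Let $\hat P_1,\hat P_2$ be the empirical distributions on $\cX$ of the copies picked by its two groups, and put $a=\hat P_1-Q$ and $b=\hat P_2-Q$. Then $a$, $b$, and $h$ are independent, the entries of $a$ sum to zero, and $T=\frac L{L-1}\ip{a^h}{b^h}$. We average first over the hash and then over the samples.

\begin{lemma}[Averaging over the hash]\label{lem:hash}
For fixed $a,b\in\R^\cX$ with $\sum_xa_x=0$, the variable $T=\frac L{L-1}\ip{a^h}{b^h}$ satisfies
\[
 \E_h[T]=\ip ab,\qquad \Var_h[T]\le\frac4L\norm a_2^2\norm b_2^2 .
\]
\end{lemma}

\begin{proof}
Let $G_{xy}=(L\cdot\mathbf 1\{h(x)=h(y)\}-1)/(L-1)$. Since $\sum_{x,y}a_xb_y=0$ and $G_{xx}=1$,
\[
 T=\sum_{x,y}a_xb_yG_{xy}=\ip ab+\sum_{\{x,y\}}(a_xb_y+a_yb_x)\,G_{xy},
\]
where the last sum is over unordered pairs of distinct points. Such a pair collides with probability $1/L$, so $G_{xy}$ has mean $0$ and variance $1/(L-1)$.

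If $\{x,y\}\ne\{z,w\}$ are two such pairs, we may assume $x\notin\{z,w\}$. Given $h(y),h(z),h(w)$, the value $h(x)$ is still uniform, so $G_{xy}$ still has mean $0$. Thus $\E[G_{xy}G_{zw}]=0$, and the variances add:
\[
 \Var_h[T]=\frac1{L-1}\sum_{\{x,y\}}(a_xb_y+a_yb_x)^2
 \le\frac2{L-1}\sum_{x,y}a_x^2b_y^2\le\frac4L\norm a_2^2\norm b_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}[Averaging over the samples]\label{lem:sample}
For $a=\hat P_1-Q$ and $b=\hat P_2-Q$,
\[
 \E\ip ab=D,\qquad
 \E\norm a_2^2=\E\norm b_2^2\le D+\frac1m,\qquad
 \E\big[\ip ab^2\big]\le\Big(D+\frac{\norm P_2}m\Big)^2 .
\]
\end{lemma}

\begin{proof}
The vectors $a$ and $b$ are independent and identically distributed with mean $\Delta$, which gives the first claim. For fixed $v\in\R^\cX$, the variable $\ip av$ is a constant plus the average of $m$ independent copies of $v_X$, where $X\sim P$. Hence
\begin{equation}\label{eq:mean}
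 \E\big[\ip av^2\big]=\E\big[\ip bv^2\big]\le\ip\Delta v^2+\frac1m\sum_xP_xv_x^2 .
\end{equation}
Taking $v$ to be a coordinate vector gives $\E[b_x^2]\le\Delta_x^2+P_x/m$, and summing over $x$ gives the second claim. For the third, apply~\eqref{eq:mean} to $a$ with $v=b$, conditionally on $b$, and then to $b$ with $v=\Delta$:
\[
 \E\big[\ip ab^2\big]\le\E\big[\ip\Delta b^2\big]+\frac1m\sum_xP_x\,\E[b_x^2]
 \le D^2+\frac2m\sum_xP_x\Delta_x^2+\frac{\norm P_2^2}{m^2}.
\]
The claim follows because $P_x\le\norm P_2$ for every $x$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas and the independence of $a$ and $b$, we have $\E[T]=D$ and
\[
 \E[T^2]\le\Big(D+\frac{\norm P_2}m\Big)^2+\frac4L\Big(D+\frac1m\Big)^2 .
\]
Since $1/m\le\tau\sqrt L$, the second term is at most $4(D+\tau)^2$. For the first, use $\norm P_2\le\norm Q_2+\sqrt D$, the bound~\eqref{eq:flat}, and $1/m\le\tau\sqrt k$ to get
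\[
 \frac{\norm P_2}m\le\Big(\frac1{\sqrt k}+\sqrt D\Big)\tau\sqrt k=\tau+\eps\sqrt{D\tau}\le\tau+\frac{D+\tau}2 .
\]
So the first term is at most $\frac94(D+\tau)^2$, and
\[
 \Var[T]\le\E[T^2]\le\frac{25}4(D+\tau)^2 .
\]
In both cases of~\eqref{eq:gap}, a wrong answer requires $|\overline T-D|\ge|D-\tau|\ge(D+\tau)/3$. The blocks are independent, so by Chebyshev's inequality this has probability at most
\[
 \frac{25}{4}\cdot\frac9N=\frac{9}{112}<\frac1{12}.
\]

It remains to count the resources. Each message has $\log L\le\ell$ bits. Since $\tau\sqrt L\le1$ and $L\ge(2^\ell\wedge k)/2$, the number of players is
\[
 2mN\le\frac{2800\,k}{\sqrt L\,\eps^2}\le\frac{4000\,k}{(2^{\ell/2}\wedge\sqrt k)\,\eps^2}.
\]
With the polynomial hash of Section~\ref{sec:notation}, the protocol uses $4N\lceil\log2k\rceil=O(\log k)$ shared bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
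Take the majority of an odd number $R$ of independent runs. By a union bound over the set of runs that err, the majority is wrong with probability at most $2^R\,12^{-R/2}=3^{-R/2}$. This is less than $\delta$ for some $R=O(\log(1/\delta))$.
\end{proof}

We close with two further points of comparison with~\cite{ACT2}. Neither is needed for the results above.

\begin{remark}[Distance preservation]
Lemma~\ref{lem:hash} also yields the analogue of~\cite[Theorem~VI.2]{ACT2} with a $4$-wise independent hash in place of a balanced partition. Take $\cX=[k]$ and $a=b=\p-\q\neq0$. By the one-sided Chebyshev inequality, $T$ is at most half its mean with probability at most $16/(L+16)$. Since $\norm{\p^h-\q^h}_2^2\ge T/2$,
\[
 \Pr\Big[\norm{\p^h-\q^h}_2^2>\tfrac14\norm{\p-\q}_2^2\Big]\ge\frac L{L+16}\ge\frac19 .
\]
\end{remark}

\begin{remark}[A referee without the seed]
Our referee uses the seed to compute $Q^h$, as the model allows. In~\cite{ACT2}, the referee needs the seed in the randomness-efficient protocol but not in the basic one. We can dispense with it at the cost of a factor four in $n$, while keeping $O(\log k)$ shared bits.

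Give each group $4m$ players. Half act as before, and the other half hash a private sample from $Q$. Let $a$ and $b$ be the differences between the empirical distributions of the two halves in each group. Then $a^h$ and $b^h$ are determined by the messages alone. Inequality~\eqref{eq:mean} holds with $(P+Q)/2$ in place of $P$ and the same $\Delta$. This is again a distribution of $\ell_2$ norm at most $\norm Q_2+\sqrt D$, so the rest of the proof is unchanged.
\end{remark}

\end{document}
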